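# Beyond the hyperbolic souvlaki: separators, stability and boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen both main theorems of Carmesin, Federici and Georgakopoulos' *A Liouville hyperbolic souvlaki*. For any prescribed sublinear separator bound, we construct a transient graph of maximum degree 3 in which no transient subgraph obeys that bound. This answers Benjamini's question on sphere-packable transient subgraphs in the negative, in all dimensions at once. We then construct a uniformly transient, unimodular souvlaki whose potential-theoretic properties hold throughout its quasi-isometry class. Finally, we show that every Euclidean continuum is the boundary of a bounded-degree Liouville hyperbolic graph. For one-ended graphs, we determine the order of density of bi-infinite geodesics that rules out the Liouville property.

## 1. Introduction

A graph is *Liouville* if its bounded harmonic functions are constant. It is *uniformly transient* if the effective resistances from its vertices to infinity are bounded. "Hyperbolic" means Gromov hyperbolic, and $\partial G$ is the Gromov boundary.

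### Previous results

Carmesin, Federici and Georgakopoulos [CFG] constructed:

1. a transient bounded-degree graph in which every transient subgraph has every complete graph as a minor;
2. a transient, Liouville, bounded-degree hyperbolic graph with one boundary point and no transient subtree, in which all geodesic rays eventually coincide.

Pete and Ray [PR] gave a unimodular random graph of bounded degree that is transient, hyperbolic and Liouville and has no transient subtree. Both proofs of the Liouville property use the radial symmetry of the particular graph. An example of Benjamini recorded in [G] is hyperbolic and Liouville with a circle as boundary, but has unbounded degrees.

Benjamini and Schramm [BS] conjectured that a transient bounded-degree hyperbolic graph is not Liouville if every vertex is within bounded distance of a bi-infinite geodesic. Attaching a ray to each vertex of the second example disproves this. Problems 1 and 3 of [CFG] ask for counterexamples that are non-amenable, uniformly transient or one-ended.

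In the positive direction, Ancona [A] solved the Dirichlet problem at infinity on non-amenable hyperbolic graphs. The papers [C, Ko, MR] derive non-amenability from conditions on the boundary, provided every vertex is within bounded distance of a geodesic ray from a base point.

The paper [CFG] also records Benjamini's question whether every bounded-degree transient graph has a transient subgraph that is sphere-packable in $\mathbb R^3$. I know of no earlier answer.

### New results

Let $s:\mathbb N\to[1,\infty)$. Call a graph *$s$-separable* if there are $C<\infty$ and $\alpha<1$ with the following property: from every finite subgraph, with $n$ vertices say, one can delete at most $Cs(n)$ vertices so that all remaining components have at most $\alpha n$ vertices.

**Theorem 1.** For every $s$ with $s(n)=o(n)$ there is a transient graph of maximum degree 3 in which every connected $s$-separable subgraph is recurrent.

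Graphs excluding a fixed complete minor are $\sqrt n$-separable [AST]. Tangency graphs of sphere packings in $\mathbb R^d$ are $n^{1-1/d}$-separable [MTTV]. Taking $s(n)=n/\log(n+1)$ therefore extends the first result of [CFG] and answers Benjamini's question.

**Corollary.** There is a transient graph of maximum degree 3 none of whose transient subgraphs excludes a finite minor or is sphere-packable in any $\mathbb R^d$.

The next theorem strengthens the second result of [CFG] and the result of [PR]. Recall that the Liouville property is not a quasi-isometry invariant in general [L].

**Theorem 2.** There is a hyperbolic graph $X$ of maximum degree at most 35 with the following properties.

- **(a)** $\partial X$ is one point. Each vertex starts a unique geodesic ray, and any two geodesic rays eventually coincide.
- **(b)** Every connected bounded-degree graph quasi-isometric to $X$ is uniformly transient, has no transient subtree, and has no non-constant *positive* harmonic function.

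Moreover, $X$ can be taken to be a unimodular random graph.

The Liouville property does not require a trivial boundary. Let $\Gamma$ be the union of the bi-infinite geodesics of $G$, fix a vertex $o$, write $|x|=d(o,x)$, and put
$$\theta(G)=\limsup_{|x|\to\infty}\frac{d(x,\Gamma)}{|x|},$$
with $\theta(G)=\infty$ if $\Gamma=\emptyset$. The Benjamini–Schramm hypothesis implies $\theta(G)=0$.

**Theorem 3.** Let $K\subset\mathbb R^q$ be compact and connected with more than one point, and let $\varepsilon>0$. There is a bounded-degree, one-ended, uniformly transient, Liouville hyperbolic graph $G$ with $\partial G$ homeomorphic to $K$ and $\theta(G)\le\varepsilon$.

One cannot take $\varepsilon=0$.

**Theorem 4.** For all $\delta,\Delta$ there is $\varepsilon_0>0$ such that the following holds for every $\delta$-hyperbolic graph $G$ with degrees at most $\Delta$ and $\theta(G)<\varepsilon_0$.

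- **(a)** If $G$ is one-ended, simple random walk converges almost surely to a point $Z_\infty\in\partial G$. For every continuous $F:\partial G\to\mathbb R$, the harmonic function $x\mapsto\mathbb E_xF(Z_\infty)$ tends to $F(\xi)$ along every geodesic ray from $o$ to $\xi$.
- **(b)** If $G$ is one-ended or uniformly transient, it is not Liouville.

Non-amenable graphs are uniformly transient, so Problems 1 and 3 of [CFG] have negative answers. When $d(\cdot,\Gamma)$ is bounded, part (a) can also be deduced from [A, Ko, MR]. The new content of Theorem 4 is the unbounded range, where $G$ may be amenable.

## 2. Notation and a conductance bound

Write $\mathcal E(f;A)=\sum(f(x)-f(y))^2$, summed over the edges $xy$ of a subgraph $A$, and $\mathcal E(f)$ for the sum over all edges. Vertex sets stand for the subgraphs they induce. The mean of $f$ on $A$ is $f_A$, and $\operatorname{osc}_Af=\sup_Af-\inf_Af$. Constants $C,c>0$ may change from line to line.

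We use the following standard criteria for a connected graph [LP].

- It is transient if and only if it has a unit flow of finite energy from a vertex to infinity.
- It is recurrent if and only if there are finitely supported $f$ with $f(o)=1$ and arbitrarily small energy.
- It is uniformly transient if and only if $f(x)^2\le C\mathcal E(f)$ for all $x$ and all finitely supported $f$.

For a finite multigraph $F$, let $\beta(F)=|E(F)|-|V(F)|+\#\text{components}$. This is the dimension of the $\mathbb F_2$-space of its even subgraphs.

**Lemma 5.** Let $F$ be a finite graph, and let $I,O$ be vertex sets at distance at least $D\ge1$. There is a function $f$, equal to 1 on $I$ and 0 on $O$, with
$$\mathcal E(f;F)\le 3\bigl(|I|+|O|+\beta(F)\bigr)/D .$$

*Proof.* Call the $z=|I|+|O|$ vertices of $I\cup O$ terminals. Discard components without terminals, and repeatedly delete non-terminal vertices of degree 1. Any function extends to the deleted parts without additional energy.

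In what remains, call the terminals and the vertices of degree at least 3 *nodes*. The edges split into $m$ threads, which are paths, possibly closed, from node to node with no node in their interior. If there are $b$ non-terminal nodes, then $3b\le2m$ and $m\le z+b+\beta(F)$. Hence $m\le3(z+\beta(F))$.

Set $f=\max\{0,1-d(\cdot,I)/D\}$ on the nodes and interpolate linearly along the threads. A thread of length $\ell$ contributes at most $\min\{1,\ell/D\}^2/\ell\le1/D$. ∎

## 3. Proof of Theorem 1

As in [CFG, §7], we subdivide bipartite graphs and replace their vertices by trees. We use locally sparse graphs instead of complete ones, and place many copies in series. The following is a standard first-moment estimate.

**Lemma 6.** For every $D$ there is $\eta>0$ such that, for every $N$, there is a $D$-regular bipartite multigraph with $N$ vertices on each side in which any $v\le\eta N$ vertices span at most $(1+1/D)v$ edges.

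*Proof.* Take the union of $D$ independent uniform perfect matchings, and let $\eta\le1/2$. Fix a set of $v\le\eta N$ vertices. Expose one at a time the at most $Dv$ edges at its left vertices. Each ends in the set with conditional probability at most $v/(N-v)\le2v/N$. So the expected number of bad sets of size $v$ is at most
$$\Bigl(\frac{2eN}v\Bigr)^v2^{Dv}\Bigl(\frac{2v}N\Bigr)^{(1+1/D)v}\le\bigl(2^{D+2}e\,(2\eta)^{1/D}\bigr)^v .$$
For small $\eta$ this is at most $3^{-v}$, and $\sum_{v\ge1}3^{-v}<1$. ∎

**Parameters.** For $k\ge1$ let $D_k=4^k$, and let $\eta_k$ be given by Lemma 6. Choose an integer $q_k$ with $2D_k^2\bigl(\frac k{k+1}\bigr)^{q_k}\le\eta_k$. Put $\sigma(t)=\sup_{n\ge t}s(n)/n$, which tends to 0. Choose increasing powers of two $N_k\ge\max\{2^k,1/\eta_k\}$ such that
$$2kq_kD_k^2\,\sigma(\eta_kN_k)\le1. \tag{1}$$
Let $t_k=N_k/2^k$. We drop the index $k$ when it is fixed.

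**The gadget $J_k$.** Let $M$ be the multigraph of Lemma 6 for $D,N$. Replace each vertex of $M$ by a complete binary tree with $D$ leaves. Replace each edge by a *long path* of length $D$ between leaves of the two corresponding trees, using each leaf once. The $N$ roots on the left are the *inputs*, and the $N$ roots on the right are the *outputs*. The gadget has at most $2ND^2$ vertices. Its inputs are at distance at least $D$ from its outputs.

**The graph $G$.** List $t_1$ copies of $J_1$, then $t_2$ copies of $J_2$, and so on. Precede them by a vertex $o$, regarded as a gadget with one output.

Suppose a gadget with $N$ outputs is followed by one with $N'$ inputs. Join each output by an edge to the root of its own complete binary tree with $N'/N$ leaves; the tree is a single vertex if $N'=N$. Identify all these leaves bijectively with the $N'$ inputs. Call this a *connector*. The resulting graph $G$ is connected and has maximum degree 3.

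**Transience.** Send a unit flow from $o$ that splits and merges evenly in all the trees. In a copy of $J_k$, each of the $2N$ trees contributes at most $N^{-2}$ to the energy. The long paths contribute $ND\cdot D\cdot(ND)^{-2}=1/N$, and the following connector contributes at most $2/N$. The total energy is at most $2+\sum_k5t_k/N_k<\infty$.

**Separable subgraphs.** Let $H\subseteq G$ be connected and $s$-separable with constants $C,\alpha$. Take $k$ so large that $C\le k$ and $\alpha\le k/(k+1)$. Fix a copy $J$ of $J_k$. Let $F$ be the union of the at most $2N$ components of $H\cap J$ that contain an input or an output. We claim that
$$\beta(F)\le10N. \tag{2}$$

Perform $q_k$ rounds, in each of which a separator is deleted from every current component of $F$ with more than $\eta N$ vertices. By the choice of $q_k$, all final components have at most $\eta N$ vertices. Each round deletes at most $k\sigma(\eta N)\cdot2ND^2$ vertices, so by (1) at most $N$ are deleted in total. Now delete only the edges at these vertices instead. Thus removing at most $3N$ edges splits $F$ into at most $5N$ connected pieces, each with at most $\eta N$ vertices.

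For a piece $A$, let $M_A\subseteq M$ consist of the edges whose long paths lie entirely in $A$, together with their endpoints. Say it has $e_A$ edges and $v_A$ vertices. It is connected or empty, and $v_A\le\min\{\eta N,2e_A\}$.

An even subgraph of $A$ uses each long path entirely or not at all. The paths it uses form an even subgraph of $M_A$, because the edges leaving each binary tree form a cut. This linear map is injective, because the binary trees contain no cycles. By Lemma 6,
$$\beta(A)\le\beta(M_A)\le v_A/D+1\le2e_A/D+1 .$$
Since $\sum_Ae_A\le ND$, we get $\beta(F)\le3N+2N+5N$. This proves (2).

By Lemma 5 and (2), there is a function on $H\cap J$ that equals 1 on inputs and 0 on outputs and has energy at most $36N_k/D_k$. Using affine images of these functions, define $f_k$ on $H$ as follows. It equals 1 before the first copy of $J_k$, drops by $1/t_k$ across each copy, is constant on each connector, and equals 0 after the last copy. Then $f_k$ is finitely supported and
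$$\mathcal E(f_k;H)\le t_k\cdot t_k^{-2}\cdot36N_k/D_k=36\cdot2^{-k}.$$
At any fixed vertex, $f_k=1$ for all large $k$. Hence $H$ is recurrent. ∎

## 4. Tiered graphs and pyramids

We use a variant of Kaimanovich's augmented trees [Ka]. In a *tiered graph*, each vertex $x$ has a level $\lambda(x)\in\mathbb Z$. Each vertex, except possibly one root, has a parent $\pi x$ of level $\lambda(x)-1$, and any two vertices have a common ancestor. The edges are the parent edges and some *horizontal* edges between vertices of equal level. Write $x\simeq y$ if $x,y$ are equal or horizontally adjacent. For non-root vertices we require
$$x\simeq y\simeq z\ \Longrightarrow\ \pi x\simeq\pi z. \tag{T}$$

Let $m(x,y)$ be the largest $j\le\min\{\lambda(x),\lambda(y)\}$ such that the level-$j$ ancestors of $x$ and $y$ are related by $\simeq$. Here a vertex counts as its own ancestor. By (T),
$$m(x,z)\ge\min\{m(x,y),m(y,z)\}-1. \tag{3}$$

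**Lemma 7.** Every tiered graph is hyperbolic, and
$$\bigl|d(x,y)-\lambda(x)-\lambda(y)+2m(x,y)\bigr|\le6. \tag{4}$$

*Proof.* Clearly $d(x,y)\le\lambda(x)+\lambda(y)-2m(x,y)+1$.

For the lower bound, choose an $x$–$y$ geodesic with the least sum of levels. Call a step to a parent "up". A down step cannot be followed by an up step. By (T) and minimality, a horizontal step cannot be followed by an up step or preceded by a down step. So the geodesic goes up, takes $\ell$ horizontal steps at some level $j$, and goes down.

By (T), the parents of the ends of a horizontal path of length $\ell$ are joined by a horizontal path of length at most $\lceil\ell/2\rceil$. Hence $\ell\le2+\lceil\ell/2\rceil$, so $\ell\le5$. Applying the same fact three times gives $m(x,y)\ge j-3$, and (4) follows.

If $o$ is an ancestor of $x$ and $y$, then by (4) the Gromov product $(x|y)_o$ is within 3 of $m(x,y)-\lambda(o)$. By (3), the descendants of $o$ satisfy Gromov's inequality at the base point $o$ with constant 7. They therefore satisfy it with constant 14 at every base point among them. Any four vertices have a common ancestor, so the graph is hyperbolic. ∎

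Our basic example consists of half-open dyadic cubes in $\mathbb R^p$. A cube of side $2^{-j}$ has level $j$, and its parent is the dyadic cube of twice the side that contains it. Cubes of equal level are adjacent if their closures meet. Condition (T) holds because $|a-b|\le2$ implies $|\lfloor a/2\rfloor-\lfloor b/2\rfloor|\le1$.

Let $Q[i]$ be the set of the $2^{pi}$ descendants of a cube $Q$ in generation $i$. The *pyramid* of depth $k$ on $Q$ is $P=Q[0]\cup\dots\cup Q[k]$, and $Q[k]$ is its *floor*. Cauchy–Schwarz on the edges between consecutive generations gives $|f_{Q[i]}-f_{Q[i+1]}|^2\le2^{-p(i+1)}\mathcal E(f;P)$. Summing the square roots,
$$|f_{Q[j]}-f_{Q[k]}|^2\le C2^{-pj}\mathcal E(f;P)\qquad(0\le j\le k). \tag{5}$$

For a box $W\subset\mathbb Z^p$ with sides at most $n$, the standard Poincaré inequality $\sum_W(f-f_W)^2\le Cn^2\mathcal E(f;W)$ gives
$$|f_A-f_W|^2\le Cn^2|A|^{-1}\mathcal E(f;W)\qquad(\emptyset\ne A\subseteq W). \tag{6}$$

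**Lemma 8.** If $p\ge3$, every pyramid $P$ satisfies $(\operatorname{osc}_Pf)^2\le C_p\,\mathcal E(f;P)$.

*Proof.* Let $x\in P$. By (5), $f(x)$ is within $C\mathcal E(f;P)^{1/2}$ of the mean of $f$ over the floor descendants of $x$. These form a dyadic sub-box of the floor. Pass through successively larger dyadic sub-boxes to the whole floor. By (6), the step from side $2^i$ to side $2^{i+1}$ changes the mean by at most $C2^{-i(p-2)/2}\mathcal E(f;P)^{1/2}$. These bounds are summable. ∎

## 5. Proof of Theorem 2

The construction combines the sparse bottlenecks of [CFG], the dyadic cubes of Hutchcroft and Nachmias [CFG, §6.1], and the canopy-tree arrangement of [PR]. The proof of the Liouville property is different from those in [CFG, PR] and uses no symmetry.

### Construction

For $i\ge0$, put $k_i=3+n$ if $i=16^n$ with $n\ge1$, and $k_i=3+\lceil2\log_2(i+1)\rceil$ otherwise.

A *cell of height $i$* is a dyadic cube $R\subset\mathbb R^3$ of side $8^i$, subdivided as follows. Index $R[3]$ by $\{0,\dots,7\}^3$. If $i\ge1$, the cubes indexed by $(2,2,2)$ and $(5,5,5)$ are cells of height $i-1$, called the *subcells* of $R$. All other cubes of $R[3]$ are *bricks*. If $i=0$, all 512 cubes are bricks.

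The *block* of $R$ consists of $R[0]\cup R[1]\cup R[2]$ and the pyramids of depth $k_i$ on its bricks. Its size $b_i$ is at most $C8^{k_i}$. Therefore
$$\sum_i2^{-k_i}<\infty,\qquad\liminf_{i\to\infty}\frac{b_i}i=0,\qquad\sum_i2^{-i}b_i<\infty. \tag{7}$$

Let $X_n$ be the graph induced by the blocks of a cell of height $n$ and of all its iterated subcells. Let $B_n$ be its block of height $n$. For each $n$, identify $X_n$ with one of its two copies in $X_{n+1}$, and let $X=\bigcup_nX_n$. We prove (a) and (b) for every sequence of choices.

The graph $X$ is tiered, hence hyperbolic. Its degrees are at most $1+8+26=35$.

The two subcells of a cell have disjoint closures, which lie in the interior of the cell. So an edge between distinct blocks always joins the block of a cell to the block of one of its subcells. In particular,
$$\text{every edge leaving }X_n\text{ starts in }B_n,\qquad d(X_i,B_n)\ge n-i\quad(i\le n). \tag{8}$$

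### Unimodularity

A uniform vertex of $X_n$ lies in a block of height $i\le n$ with probability proportional to $2^{-i}b_i$. By (7), these distributions converge to a probability distribution.

Given $i$, the position of the vertex in its block is uniform. The positions of the successive cells containing it, each as one of two subcells, are independent fair choices. Its $r$-ball lies in the containing cell of height $i+r$.

Hence $X_n$ converges locally to $X$ built with independent fair choices, rooted uniformly in $B_i$, where $i$ has the limiting distribution. Local limits of uniformly rooted finite graphs are unimodular.

### Proof of (a)

Fix $o$. Every vertex has finitely many descendants, so $m(o,x)\to-\infty$ as $x\to\infty$. By (3) and (4),
$$(x|y)_o\ge\lambda(o)-\max\{m(o,x),m(o,y)\}-C\longrightarrow\infty\qquad(x,y\to\infty).$$
Thus $\partial X$ is one point.

A geodesic ray $(x_n)$ therefore stays at bounded distance from the geodesic ray $(\pi^nx_0)$. So the non-decreasing integer sequence $\lambda(x_n)+n$ is bounded, and eventually every step goes up. It follows that $x_n$ is an ancestor of $x_0$ for large $n$. Then $n=d(x_0,x_n)=\lambda(x_0)-\lambda(x_n)$, so all steps go up. The geodesic rays are thus exactly the rays of ancestors, and any two of these merge.

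### Two estimates on $X$

By Lemma 8, and since the bricks of a block are within distance 3 of its top vertex, every block $B$ satisfies
$$(\operatorname{osc}_Bf)^2\le C\mathcal E(f;B). \tag{9}$$

Choose one brick in each block $B$, and let $f^B$ be the mean of $f$ on the floor of its pyramid. Suppose $B$ has height $i$ and $B'$ is the block of the next larger cell containing it. We claim that
$$|f^B-f^{B'}|^2\le C(2^{-k_i}+2^{-k_{i+1}})\,\mathcal E(f;B\cup B'). \tag{10}$$

The two chosen bricks are joined by a chain of at most 1024 bricks of $B\cup B'$ in which, for each consecutive pair, a face of one lies in a face of the other. It suffices to compare the floor means of such a pair $Q,Q'$. We may assume that the side of $Q'$ is 1 or 8 times that of $Q$.

Let $Q^*\subseteq Q'$ be the reflection of $Q$ in the shared face, and put $j=\min\{k_i,k_{i+1}\}-3$. Then $Q[j]\cup Q^*[j]$ is a box, and $Q^*[j]$ lies in the box $Q'[j']$ for $j'=j$ or $j'=j+3$. Applying (6) in these two boxes gives
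$$|f_{Q[j]}-f_{Q'[j']}|^2\le C2^{-j}\mathcal E(f;B\cup B').$$
By (5) we may replace both means by floor means. This proves (10).

Now let $f$ be finitely supported. Sum the square roots of (10) along the blocks of the increasing cells above a block $B$. Cauchy–Schwarz and (7) give $|f^B|^2\le C\mathcal E(f)$. Together with (9), this yields
$$f(x)^2\le C\mathcal E(f)\qquad\text{for all }x\in X. \tag{11}$$

### Proof of (b)

Let $G$ be connected of bounded degree, and let $\varphi:G\to X$ and $\psi:X\to G$ be quasi-inverse quasi-isometries. For each edge $xy$ of $X$, join $\psi x$ to $\psi y$ by a geodesic. These paths have bounded length and bounded overlap. So there is an integer $L$ such that, for every $A\subseteq X$ and every function $f$ on $G$,
$$\mathcal E(f\circ\psi;A)\le C\,\mathcal E\bigl(f;\varphi^{-1}(N_L(A))\bigr), \tag{12}$$
where $N_L$ denotes the $L$-neighbourhood.

The finite sets $W_n=\varphi^{-1}(X_n)$ exhaust $G$. Let $S_n$ be the set of vertices of $W_n$ with a neighbour outside $W_n$. By (8), $\varphi(S_n)$ lies within bounded distance of $B_n$. Hence $|S_n|\le Cb_n$, and for each fixed $o\in G$ we have $d(o,S_n)\ge cn$ for large $n$.

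*Uniform transience.* For finitely supported $f$, (11) and (12) give
$$f(x)^2\le2f(\psi\varphi x)^2+C\mathcal E(f)\le C\mathcal E(f).$$

*Subtrees.* Let $T\subseteq G$ be a tree and $o\in T$. Apply Lemma 5 to the forest $T\cap W_n$, with $I=\{o\}$ and $O=T\cap S_n$, and extend the function by zero. Its energy on $T$ is at most $Cb_n/n$. By (7), $T$ is recurrent.

*Positive harmonic functions.* Let $h>0$ be harmonic on $G$, and put $u=\log h$. Since degrees are bounded, $u$ is Lipschitz with a constant independent of $h$.

We use the discrete form of Moser's logarithmic estimate. Sum the identity $\sum_{y\sim x}(h(y)/h(x)-1)=0$ over $x\in W_n$. An edge $xy$ inside $W_n$ contributes
$$2\cosh(u(x)-u(y))-2\ge(u(x)-u(y))^2,$$
and an edge leaving $W_n$ contributes at least $-1$. Therefore $\mathcal E(u;W_n)\le Cb_n$. By (8) and (12),
$$\sum_{n/2\le i\le n-L}\mathcal E(u\circ\psi;B_i)\le Cb_n .$$
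By (7), there are arbitrarily large $i$ with $\mathcal E(u\circ\psi;B_i)\le1$.

For such $i$, (9) bounds the oscillation of $u$ on $\psi(B_i)$. The set $S_i$ lies within bounded distance of $\psi(B_i)$, so $\operatorname{osc}_{S_i}u\le C$. The maximum principle gives $\max_{W_i}h\le C\min_{W_i}h$. Letting $i\to\infty$, we obtain $\sup h\le C\inf h$.

If $h$ were non-constant, then $h-\inf h$ would be a positive harmonic function violating this inequality. ∎

## 6. A Hardy inequality along geodesic rays

Let $G$ be $\delta$-hyperbolic of bounded degree, and let $U$ be the union of the geodesic rays from $o$. We use the following standard facts [BH, V]. There are $a=a(\delta)>0$ and a metric $\rho$ on $V(G)$ with
$$\tfrac14e^{-a(x|y)_o}\le\rho(x,y)\le e^{-a(x|y)_o}\qquad(x\ne y). \tag{13}$$
Its completion is the compact space $V(G)\cup\partial G$. Every $\xi\in\partial G$ is the limit of a geodesic ray $\gamma$ from $o$, and every such ray satisfies $\rho(\gamma(t),\xi)\le Ce^{-at}$.

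If $|\partial G|\ge2$, then $U$ and $\Gamma$ are at finite Hausdorff distance. Indeed, thinness of ideal triangles puts $\Gamma$ near $U$. Conversely, each $\xi$ has a partner $\xi'$ with $\rho(\xi,\xi')\ge\frac12\operatorname{diam}\partial G$. A geodesic joining them passes within bounded distance of $o$, and hence of every point on a ray from $o$ to $\xi$.

The next lemma is a form of the non-amenability results of [C, Ko, MR]. We include a proof.

**Lemma 9.** If $G$ is one-ended and $|\partial G|\ge2$, then $\sum_{u\in U}f(u)^2\le C\mathcal E(f)$ for all finitely supported $f$.

*Proof.* First, $\partial G$ is connected. Otherwise split it into two non-empty closed sets at distance $3\kappa>0$. Outside a large ball, each vertex is within $\rho$-distance $\kappa$ of one of them, and each edge has $\rho$-length less than $\kappa$. This splits the complement of the ball into two infinite sets with no edge between them, contradicting one-endedness.

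Choose an integer $k$ with $r=e^{-ak}\le\min\{1/10,\operatorname{diam}\partial G\}$. For $n\ge1$, let $\mathcal N_n$ be a maximal $r^n$-separated subset of $\partial G$.

Given $z\in\mathcal N_n$, connectedness provides $z'$ with $\rho(z,z')=r^n/3$. Choose points of $\mathcal N_{n+1}$ within $r^{n+1}$ of $z$ and of $z'$. They are distinct, and both are at distance less than $r^n/2$ from $z$. Call them the children of $z$. This defines a forest on $\bigsqcup_n\mathcal N_n$ in which each element has two children and at most one parent. For finitely supported $F$ on this forest, the triangle inequality in $\ell^2$ gives
$$(\sqrt2-1)\|F\|_2\le\Bigl(\sum_{w'\text{ child of }w}(F(w)-F(w'))^2\Bigr)^{1/2}. \tag{14}$$

Map $z\in\mathcal N_n$ to the vertex $v(z,n)$ at distance $kn+k_0$ from $o$ on a ray to $z$. Choose the constant $k_0$ so that $\rho(v(z,n),z)<r^n/2$. Then $v$ is injective.

By (13), vertices $x,y$ with $|x|,|y|\le t+C$ and $\rho(x,y)\le Ce^{-at}$ are at bounded graph distance. This has two consequences. The images of a parent and its child are at bounded distance. Also, each point $\gamma(t)\in U$ is at bounded distance from $v(z,n)$, where $n=\lfloor t/k\rfloor+1$ and $z\in\mathcal N_n$ is within $r^n$ of the endpoint of $\gamma$.

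Apply (14) to $f\circ v$. Since degrees are bounded, the right side is at most $C\mathcal E(f)^{1/2}$, and $\sum_Uf^2\le C\|f\circ v\|_2^2+C\mathcal E(f)$. The lemma follows. ∎

## 7. Proof of Theorem 3

As in Benjamini's example in [G], we make the walk mix across each level. We do this with bounded degrees by attaching finite "flaps".

### Construction

We may assume $K\subset[0,1)^q$. Let $Y_j$ be the graph of the dyadic cubes of level $j\ge0$ that meet $K$, and let $Y$ be the tiered graph on $\bigcup_jY_j$, with root $o$. Each $Y_j$ is connected, because $K$ is. Also $|Y_j|\le2^{qj}$, and every vertex of $Y$ has a child in $Y$.

Fix an integer $p\ge\max\{3,q+3q/\varepsilon\}$ and put $\ell_n=\lceil\varepsilon n\rceil$. For each $n\ge1$, add a *flap* with vertices
$$(n,y,t),\qquad y\in Y_{n+i},\quad t\in(\mathbb Z/2^i\mathbb Z)^p,\quad1\le i\le\ell_n .$$
Such a vertex has *depth* $i$ and level $n+i$. Its parent is $(n,\pi y,\lfloor t/2\rfloor)$ if $i>1$, and $\pi y\in Y_n$ if $i=1$. Distinct vertices $(n,y,t)$ and $(n,y',t')$ of equal depth are adjacent if $y\simeq y'$ and every coordinate of $t-t'$ is $0$ or $\pm1$ modulo $2^i$. Let $F_n$ be the set of vertices of depth $\ell_n$ in flap $n$.

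The resulting graph $G$ has bounded degrees, say at most $\Delta$. Condition (T) holds coordinatewise, so $G$ is hyperbolic by Lemma 7.

Let $V_n$ be the union of the levels $Y_j$ and the flaps with index $j<n$. These finite sets exhaust $G$, and all outside neighbours of $V_n$ lie in $Y_n$. Every vertex outside $V_n$ has an ancestor in the connected graph $Y_n$. Hence $G$ is one-ended.

### Boundary and geodesics

Let $\bar x$ be the nearest ancestor of $x$ in $Y$. As $x\to\infty$ we have $(x|\bar x)_o=|\bar x|\to\infty$. So every boundary point is represented by a sequence in $Y$.

For $y,y'\in Y$, the number $2^{-m(y,y')}$ is comparable to the Euclidean diameter of $y\cup y'$. By (4), so is $2^{-(y|y')_o}$. Thus a sequence in $Y$ converges at infinity exactly when its cubes shrink to a point of $K$. This identifies $\partial G$ homeomorphically with $K$.

Descending paths are geodesics, so $Y\subseteq U$. Also $d(x,Y)\le\varepsilon|x|+1$. Since $U$ lies within bounded distance of $\Gamma$, we get $\theta(G)\le\varepsilon$.

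### Uniform transience

Lemma 9 gives $f(y)^2\le C\mathcal E(f)$ for $y\in Y$ and finitely supported $f$.

Given a flap vertex $x=(n,y,t)$, choose a descending path $y_0,\dots,y_{\ell_n}$ through $y$, with $y_i\in Y_{n+i}$. The vertex $y_0$ and all the vertices $(n,y_i,t')$ span a graph containing a $p$-dimensional pyramid through $x$ with top $y_0$. By Lemma 8, $|f(x)-f(y_0)|^2\le C\mathcal E(f)$. So $G$ is uniformly transient.

### The Liouville property

Suppose $h$ is harmonic with $\inf h=0$ and $\sup h=1$.

In flap $n$, the number of neighbours of $(n,y,t)$ with a given cube coordinate does not depend on $t$. So the cube coordinate of the walk, stopped on $Y_n$, is a Markov chain. The flap is finite and can be left only through $Y_n$. Hence $h(n,y,t)$ does not depend on $t$.

Among functions with its values on $Y_n$, the function $h$ minimises the energy on the edges meeting the flap. Comparing with the function that vanishes in the flap, this energy is at most $\Delta|Y_n|\le\Delta2^{qn}$.

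The set $F_n$ is the union of $2^{p\ell_n}$ disjoint copies of the connected graph $Y_{n+\ell_n}$, and $h$ is the same on each copy. Cauchy–Schwarz along a path in one copy gives
$$(\operatorname{osc}_{F_n}h)^2\le2^{q(n+\ell_n)}\cdot2^{-p\ell_n}\cdot\Delta2^{qn}\le\Delta2^{-qn}. \tag{15}$$

A flap vertex outside $F_n$ has one parent and at least two children, so $2^{-\text{depth}}$ is superharmonic there, where $Y_n$ has depth 0. From depth 1, the walk therefore reaches $F_n$ before $Y_n$ with probability at least $1/2$. So from any $y\in Y_n$ it reaches $F_n$ with probability at least $c=1/(2\Delta)$. By optional stopping,
$$h(y)\ge c\min_{F_n}h,\qquad1-h(y)\ge c\,(1-\max_{F_n}h).$$
With (15), this gives $\operatorname{osc}_{Y_n}h\le1-c+o(1)$. But the maximum principle gives $\operatorname{osc}_{Y_n}h\ge\operatorname{osc}_{V_n}h\to1$, a contradiction. ∎

## 8. Proof of Theorem 4

We may assume $\Delta\ge2$. Let $a$ be as in (13), and put $\varepsilon_0=a/(4\log\Delta)$. Since $\Gamma\ne\emptyset$, we have $|\partial G|\ge2$.

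### Proof of (a)

As in the non-amenable case (compare [A]), we show that the trajectory converges in the metric $\rho$. A level-set estimate for the Green function replaces the spectral gap.

By Lemma 9, $G$ is transient. Every vertex $x$ of the ball $\mathbb B_R=\{|x|\le R\}$ is joined to some $u_x\in U$ by a path $P_x$ of length at most $r=\varepsilon_0R+C$. Thus
$$f(x)^2\le2f(u_x)^2+2r\,\mathcal E(f;P_x).$$
Each vertex or edge is used by at most $\Delta^{r+1}$ of these paths. By Lemma 9, for finitely supported $f$,
$$\sum_{\mathbb B_R}f^2\le C(r+1)\Delta^r\mathcal E(f)\le\Lambda_R\,\mathcal E(f),\qquad\text{where }\Lambda_R=Ce^{aR/2}. \tag{16}$$

Let $g(x,y)$ be the expected number of visits to $y$ from $x$, divided by $\deg y$. This function is symmetric. Let $g_W$ be its analogue for the walk killed on leaving a finite set $W$. Writing $\mathcal E(\cdot,\cdot)$ for the bilinear energy form, we have $\mathcal E(g_W(x,\cdot),f)=f(x)$ for all $f$ supported in $W$.

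For $f=\min\{g_W(x,\cdot),t\}$, this gives $\mathcal E(f)\le\mathcal E(g_W(x,\cdot),f)\le t$. Insert $f$ in (16) and let $W\uparrow G$ to obtain
$$\#\{y\in\mathbb B_R:g(x,y)>t\}\le\Lambda_R/t .$$
In particular, this set is empty for $t>\Lambda_R$. Hence, uniformly in $x$,
$$\sum_{y\in\mathbb B_R}g(x,y)\le\int_0^{\Lambda_R}\min\Bigl\{|\mathbb B_R|,\frac{\Lambda_R}t\Bigr\}\,dt=\Lambda_R(1+\log|\mathbb B_R|)\le C(R+1)e^{aR/2}. \tag{17}$$

Let $(Z_n)$ be the walk, and let $\Phi(x)=\mathbb E_x\sum_n\rho(Z_n,Z_{n+1})$. By (13) and (17),
$$\Phi(x)\le C\sum_{R\ge0}e^{-aR}\sum_{|y|=R}g(x,y)\le C\sum_{R\ge0}(R+1)e^{-aR/2}<\infty. \tag{18}$$
So the walk is almost surely $\rho$-Cauchy. By transience, its limit $Z_\infty$ lies in $\partial G$.

For fixed $y$, apply Lemma 9 to $g_W(y,\cdot)$ and let $W\uparrow G$. This gives $\sum_{u\in U}g(u,y)^2\le Cg(y,y)<\infty$. So $g(u,y)\to0$ as $u\to\infty$ in $U$. Dominated convergence in the sum over $R$ in (18) now gives
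$$\mathbb E_u\,\rho(u,Z_\infty)\le\Phi(u)\longrightarrow0\qquad(u\to\infty,\ u\in U).$$
Hence, as $u$ moves along a geodesic ray from $o$ to $\xi$, the law of $Z_\infty$ converges to the point mass at $\xi$. This proves (a).

### Proof of (b)

The one-ended case follows from (a), since $|\partial G|\ge2$. Suppose that $G$ is uniformly transient and has more than one end. The argument in this case is standard; compare [KLSW].

For finite sets $W\subset W'$ containing $y$,
$$\mathcal E\bigl(g_{W'}(y,\cdot)-g_W(y,\cdot)\bigr)=g_{W'}(y,y)-g_W(y,y).$$
By uniform transience, $g_W(y,\cdot)$ therefore converges uniformly to $g(y,\cdot)$. So $g(x,y)\to0$ as $x\to\infty$.

Choose a finite set $S$ such that $G-S$ has two distinct infinite components $A$ and $A'$. The probability of hitting $S$ from $x$ is at most $\Delta\sum_{y\in S}g(x,y)$, which tends to 0. Hence the bounded harmonic function
$$h(x)=\mathbb P_x(Z_n\in A\text{ for all large }n)$$
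tends to 1 at infinity in $A$ and to 0 at infinity in $A'$. So $G$ is not Liouville. ∎

## References

- [A] A. Ancona, *Positive harmonic functions and hyperbolicity*, Lecture Notes in Math. 1344, Springer, 1988.
- [AST] N. Alon, P. Seymour, R. Thomas, *A separator theorem for nonplanar graphs*, J. Amer. Math. Soc. 3 (1990).
- [BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999, Chapter III.H.
- [BS] I. Benjamini, O. Schramm, *Harmonic functions on planar and almost planar graphs and manifolds, via circle packings*, Invent. Math. 126 (1996).
- [C] J. Cao, *Cheeger isoperimetric constants of Gromov-hyperbolic spaces with quasi-poles*, Commun. Contemp. Math. 2 (2000).
- [CFG] J. Carmesin, B. Federici, A. Georgakopoulos, *A Liouville hyperbolic souvlaki*, Electron. J. Probab. 22 (2017), no. 36. Numbering follows arXiv:1603.06712.
- [G] A. Georgakopoulos, *The boundary of a square tiling of a graph coincides with the Poisson boundary*, Invent. Math. 203 (2016); arXiv:1301.1506.
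- [Ka] V. Kaimanovich, *Random walks on Sierpiński graphs: hyperbolicity and stochastic homogenization*, in Fractals in Graz 2001, Birkhäuser, 2003.
- [KLSW] M. Keller, D. Lenz, M. Schmidt, R. Wojciechowski, *Note on uniformly transient graphs*, arXiv:1412.0815.
- [Ko] J. Koivisto, *Non-amenability and visual Gromov hyperbolic spaces*, arXiv:1505.04662.
- [L] T. Lyons, *Instability of the Liouville property for quasi-isometric Riemannian manifolds and reversible Markov chains*, J. Differential Geom. 26 (1987).
- [LP] R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
- [MR] Á. Martínez-Pérez, J. M. Rodríguez, *Cheeger isoperimetric constant of Gromov hyperbolic manifolds and graphs*, arXiv:1605.04394.
- [MTTV] G. Miller, S.-H. Teng, W. Thurston, S. Vavasis, *Separators for sphere-packings and nearest neighbor graphs*, J. ACM 44 (1997).
- [PR] G. Pete, G. Ray, *A unimodular Liouville hyperbolic souvlaki*, appendix to [CFG]; arXiv:1701.06839.
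- [V] J. Väisälä, *Gromov hyperbolic spaces*, Expo. Math. 23 (2005).
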